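# Extensions between simple modules of affine Temperley–Lieb algebras in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdmann and Green computed extensions between simple *standard* modules of the affine Temperley–Lieb algebra $D_n$, and left open the case of arbitrary simple modules. We solve this problem in every characteristic and for every nonzero loop parameter. The main tool is a Morita equivalence between each block and an explicit algebra of singular Bott–Samelson bimodules. In characteristic zero we also compute all higher Ext groups between simple modules, and the exact global dimension.

## 1. Introduction

Let $K$ be algebraically closed of characteristic $p\ge0$, and let $n\ge3$. Let $D_n$ be the algebra of affine $n$-diagrams of [EG], with generators $E_1,\dots,E_n,u^{\pm1}$ and loop value $\delta=-q-q^{-1}$. As in [EG], we assume $\delta\neq0$. (Our $q$ is their $-v$.) Fix $q^{1/2}$. When $p=0$, the condition $p\nmid m$ holds for all $m>0$.

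### Previous results

Green [Gr], Erdmann–Green [EG] and Graham–Lehrer [GL] classified the simple modules. Decomposition numbers were found in [GL] for $p=0$, and in [CGM] for the closely related blob algebra when $p>0$. Koenig and Xi [KX] proved that $D_n$ is affine cellular and has finite global dimension.

Extensions between simple standard modules are the subject of [EG]. The problem for arbitrary simple modules is raised in [EG, 3.4.3], where it is called "much more difficult". To my knowledge it has remained open. For the ordinary Temperley–Lieb algebra, the answer follows from [KS] and [MSS].

Links with Soergel bimodules are known in neighbouring settings: for finite-dimensional blob algebras [LP, BCH] and for quantum Harish-Chandra bimodules [Vu]. Cautis and Kamnitzer [CK] gave a K-theoretic model of annular webs over $\mathbb C(q)$. Section 2 proves an integral rank-one version of that model.

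### Labelling the simple modules

Let $0\le t\le n$, $t\equiv n \pmod 2$ and $\alpha\in K^\times$. The standard module $W(t,\alpha)$ has $t$ through-strings, and their rotation $\tau$ acts by $\alpha$. For $t=0$, a noncontractible loop acts by $\alpha+\alpha^{-1}$. The tops $L(t,\alpha)$ are all the simple modules, and the only coincidences are $L(0,\alpha)=L(0,\alpha^{-1})$. The cellular duality fixes them, so Ext groups between them are symmetric.

Let $\ell\in\{1,3,4,\dots,\infty\}$ be the multiplicative order of $q^2$. Put $y=\alpha q^{-t/2}$. Call $L(t,\alpha)$ *generic* if $y^2\notin q^{2\mathbb Z}$.

Let $I=\{j\in\mathbb Z:0\le j\le\ell\}$. Its *walls* are $0$, labelled $s$, and $\ell$ (if finite), labelled $\bar s$. For each nongeneric value of $y+y^{-1}$, fix an expression $\kappa(q^a+q^{-a})$ with $\kappa=\pm1$ and $a\in I$. Then $y=\kappa q^j$ with $j=\pm a$.

Fold the sequence $j,j+1,\dots,j+t$ into $I$ by reflections in the walls. The result is a *billiard path*, that is, a walk which turns only at walls. It runs from $a$ to some $b\in I$. Its *word* $w$ is the alternating sequence of walls it visits, endpoints included.

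The *block* $(\kappa,a,b)$ consists of the finite-dimensional modules whose composition factors have these data. Its simple modules correspond bijectively to the billiard paths from $a$ to $b$ of length at most $n$. Each such path is determined by its word, and we write $\Omega$ for the set of these words. The block is *regular* if neither $a$ nor $b$ is a wall, and *doubly singular* if both are.

### Results

Let $O=K[[\pi]]$ and $R=O[[Y-1]]$, with involutions
$$s(Y)=Y^{-1},\qquad \bar s(Y)=(1+\pi)^{-4}Y^{-1}.$$
Put $R_j=R^r$ if $j$ is the wall labelled $r$, and $R_j=R$ otherwise. For $w=r_1\cdots r_d$ define
$$M_w=R\otimes_{R^{r_2}}\cdots\otimes_{R^{r_{d-1}}}R\quad(d-1\text{ factors}),\qquad X_w=R_a\otimes_{R^{r_1}}M_w\otimes_{R^{r_d}}R_b .$$
Here $M_r=R^r$ and $X_\emptyset=R$.

**Theorem A.** *All Ext groups between different blocks vanish. A generic simple module forms a block on its own, equivalent to the finite-length modules over $K[[h]]$. The block $(\kappa,a,b)$ is equivalent to the finite-length modules over*
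$$\Lambda=\operatorname{End}_{R_a\text{-}R_b}\Big(\bigoplus_{w\in\Omega}X_w\Big)\Big/(\pi).$$
*These equivalences preserve all Ext groups. In particular, a block depends only on $K$, on $\Omega$, and on which of $a,b$ are walls.*

**Theorem B.** *For all simple $D_n$-modules, $\dim\operatorname{Ext}^1(L,L')\le1$.*

*Let $L=L(t,\alpha)$ and $L'$ lie in one nongeneric block, with words $w,w'$ of lengths $d\le d'$. Put $k=\lfloor (n-t)/(2\ell)\rfloor$. If $p>0$, write $d=\sum d_ip^i$ in base $p$. Then $\operatorname{Ext}^1(L,L')\ne0$ exactly in the following cases.*

1. *$d'=d+1$, and either $p\nmid d+1$ or $k=0$.*
2. *$p>0$, the words have the same first letter, and $d'=d+2(p-d_i)p^i$ for some $i$ such that $d_i\neq0$ and either $d_{i+1}\ne p-1$ or $k<p^{i+1}$.*
3. *The block is doubly singular, $d'=d+2$, $p\nmid d+1$, and either $p\nmid\binom{d+2}2$ or $k=1$.*
4. *$L=L'$, the block is not doubly singular, and either $p=2$ or $w$ has maximal length in $\Omega$.*
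5. *$L=L'$, the block is doubly singular, and one of the following holds: $k=0$; or $d>1$ and $p=2$; or $d>1$ and $p\nmid d+1$.*

Write $v\ge w$ if $v=w$ or $|v|>|w|$. This is the Bruhat order on the infinite dihedral group.

**Theorem C.** *Let $p=0$, keep the notation of Theorem B, and put $P=\sum_i\dim\operatorname{Ext}^i(L,L')\,T^i$.*

1. *Suppose $a$ or $b$ is a wall, so that $\Omega$ is a chain. If $w\ne w'$, then $P=T+T^2$ for neighbours in the chain, and $P=0$ otherwise. If $w=w'$ is maximal, then $P=1+T$. If $w=w'$ is not maximal, then $P=1+T+T^2+T^3$ when the block is doubly singular and $d>1$, and $P=1+T^3$ otherwise.*
2. *Suppose the block is regular. Let $\nu_j=\#\{v\in\Omega:|v|=j,\ v\ge w,\ v\ge w'\}$. Then*
$$P=T^{-d-d'}(1+T)\Big(\sum_j\nu_jT^{2j}-\sum_{j:\ \nu_j\nu_{j+1}\ne0}T^{2j+1}\Big).$$
3. *The global dimension of $D_n$ is $3$ if $\ell\in\{1,\infty\}$, and $3+2\lfloor(n-2)/\ell\rfloor$ otherwise.*

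We do not compute the higher Ext groups for $p>0$.

The idea is to use one bimodule model twice. At the parameter $q$ it gives Theorem A. At the parameter $1$ it puts ordinary Temperley–Lieb algebras inside $\Lambda$. This reduces $\operatorname{Ext}^1$ to modular branching rules for two-row partitions.

## 2. A bimodule model

Let $A\in O$ be a unit that is transcendental over $K$, and put $Q=A^2$. In this section diagram algebras are taken over $O$, with loop value $-Q-Q^{-1}$, which need not be a unit. The elements $\sigma_i=A+A^{-1}E_i$ satisfy the braid relations.

**Lemma 2.1.** *Let $n\geq2$, and let the ordinary Temperley–Lieb algebra $TL_n$ act on a module. Let $x_1$ be an invertible operator commuting with $E_2,\dots,E_{n-1}$, and put $x_2=\sigma_1x_1\sigma_1$. If*
$$x_1x_2E_1=E_1=E_1x_1x_2,$$
*then $u=x_1\sigma_1\cdots\sigma_{n-1}$ extends the action to $D_n$.*

*Proof.* For $n\ge3$, the defining relations of $D_n$ [EG, 2.2.4] are the cyclic Temperley–Lieb relations, together with $uE_iu^{-1}=E_{i+1}$ and $(uE_1)^{n-1}=u^{n+1}E_1$.

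The braid relations give $uE_iu^{-1}=E_{i+1}$ for $i\le n-2$. They also give $u^2=x_1x_2\beta$, where $\beta=(\sigma_2\cdots\sigma_{n-1})(\sigma_1\cdots\sigma_{n-2})$. The second Reidemeister move gives $\beta E_{n-1}=E_1\beta=E_1\cdots E_{n-1}$. Hence
$$u^2E_{n-1}=E_1u^2=E_1\cdots E_{n-1}.$$
Put $E_n=uE_{n-1}u^{-1}$. Then $u$ permutes the $E_i$ cyclically, so the cyclic relations follow by conjugation. Finally,
$$(uE_1)^{n-1}=uE_1\cdots E_{n-1}u^{n-2}=uE_1u^n=u^{n+1}E_1.$$

For $n=2$, the quadratic relation and $u^2E_1=E_1=E_1u^2$ are defining relations, since they reduce every word to the diagram basis. ∎

Let $Z=O[z]$. Make $B=O[x^{\pm1}]$ a $Z$-bimodule by letting $z$ act on the left and right as
$$z_L=A^{-1}x+Ax^{-1},\qquad z_R=Ax+A^{-1}x^{-1}.$$
It has basis $1,x$ on either side. So the tensor power $B^m$ over $Z$ is a ring generated by $x_1^{\pm1},\dots,x_m^{\pm1}$, and the squarefree monomials form a left $Z$-basis. We set $B^0=Z$. The defining relation of $B^2$ is $(x_2-Qx_1)(x_1x_2-1)=0$.

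Let $\partial:B\to Z$ be left $Z$-linear with $\partial1=0$ and $\partial x=1$. Define bimodule maps
$$\mathrm{cup}:Z\to B^2,\quad 1\mapsto x_2-Qx_1,\qquad\qquad \mathrm{cap}:B^2\to Z,\quad f\mapsto\partial\big(f(x,x^{-1})\big).$$
The cap sends $1,x_1,x_2,x_1x_2$ to $0,1,-Q^{-1},0$. It follows that both zigzag identities hold and that $\mathrm{cap}\circ\mathrm{cup}=-Q-Q^{-1}$. Thus Temperley–Lieb diagrams act on the $B^m$.

The identity $\partial(xg)=g+Qx^{-1}\partial g$ gives $E_1x_1-Qx_2E_1=x_2-Qx_1$. Therefore
$$\sigma_ix_i\sigma_i=x_{i+1},\qquad x_1x_2E_1=E_1=E_1x_1x_2. \tag{1}$$
Lemma 2.1 now gives a homomorphism $\Phi:D_n\to\operatorname{End}_{Z\text{-}Z}(B^n)$.

**Lemma 2.2.** *For $m\equiv m' \pmod 2$, the left $Z$-module $\operatorname{Hom}_{Z\text{-}Z}(B^m,B^{m'})$ is free of rank $\binom{m+m'}{(m+m')/2}$. It is spanned by maps $f\circ D\circ g$, where $D$ is a Temperley–Lieb diagram and $f,g$ are Laurent monomials.*

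*Proof.* By bending strands we may assume $m=0$ and $m'=2e$. We must describe $H=\{f\in B^{2e}:zf=fz\}$.

Extend scalars to an algebraic closure of $\operatorname{Frac}Z$, and write $z=\zeta+\zeta^{-1}$. Then $B^{2e}$ splits into lines indexed by the walks of length $2e$ on $\mathbb Z$ starting at $0$. If the walk ends at $j$, the right action of $z$ is $\zeta Q^j+\zeta^{-1}Q^{-j}$. So $H$ has rank $\binom{2e}{e}$.

As for the blob algebra, consider cup diagrams in which some outermost cups are marked. Reading marked cups as negative excursions of a walk shows that there are $\binom{2e}e$ of these. Each gives an element of $H$:
$$\prod_{\text{cups }i<j}(x_j-Qx_i)\prod_{\text{marked cups }i<j}x_i .$$
The factors to the left of an outermost cup commute with $z$. So a marked cup contributes $x_ix_j-QAzx_i+Q^2$.

Order squarefree monomials by degree, and then lexicographically with $x_{2e}>\dots>x_1$. The leading coefficient of our element is $1$. Its leading monomial omits exactly the left ends of the unmarked cups. This determines the diagram: bracket matching recovers the unmarked cups, and the remaining points are paired consecutively.

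These elements therefore span a free direct summand of $B^{2e}$. It lies in $H$ and has the same rank, so it equals $H$. ∎

**Proposition 2.3.** *$\Phi$ is an isomorphism.*

*Proof.* In $D_n$ put $x_1=u\sigma_{n-1}^{-1}\cdots\sigma_1^{-1}$ and $F=A^{-1}x_1+Ax_1^{-1}$. Then $\Phi(F)$ is the left action of $z$, and $\Phi$ is onto by (1) and Lemma 2.2.

In the Kauffman skein calculus, $x_1$ takes the first strand round the cylinder over all the others, and $F$ is a loop passing over all strands. Let $I_t$ be the ideal spanned by diagrams with at most $t$ through-strings. Sliding the loop to the through-strings shows that $F$ acts on $I_t/I_{t-2}$ as $A^{-t}\tau+A^t\tau^{-1}$ for $t>0$. On $I_0$ it adds a noncontractible loop.

There are $\binom n{(n-t)/2}$ half-diagrams with $t$ through-strings. So $D_n$ is generated over $O[F]$ by $\sum_i\binom ni^2=\binom{2n}n$ elements. It maps onto a free module of that rank, so $\Phi$ is injective. ∎

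## 3. Proof of Theorem A

Take $A=q^{1/2}(1+\pi)^{1/\ell}$, which makes sense because $p\nmid\ell$. For $\ell=\infty$, take $A=q^{1/2}(1+\pi)$.

Since $\delta\ne0$, the bimodule $B^t$ is the image of the idempotent
$$e_t=\delta^{-(n-t)/2}E_{t+1}E_{t+3}\cdots E_{n-1}$$
on $B^n$. By Proposition 2.3, the $K$-algebra $D_n$ is Morita equivalent to $\operatorname{End}(\bigoplus B^m)/(\pi)$, where $m\le n$ and $m\equiv n \pmod 2$. We view modules as functors on the objects $B^m$.

This algebra is finite over its central subring $K[z]$. By flatness, finite-dimensional modules and their Ext groups can be computed after completing at each eigenvalue of $z$. Completion also commutes with taking bimodule homomorphisms.

Consider the eigenvalue $\kappa(q^a+q^{-a})$. For $j\in I$, the substitution
$$z\mapsto z_j=\kappa(YQ^j+Y^{-1}Q^{-j})$$
identifies the corresponding completion of $Z$ with $R_j$. We claim that
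$$R_j\otimes_ZB\cong\bigoplus_{j'\in I,\ |j'-j|=1}R, \tag{2}$$
where $z$ acts on the right of the summand $j'$ as $z_{j'}$.

The map to the summand $j\pm1$ is $x\mapsto\kappa A(YQ^j)^{\pm1}$. If $j$ is not a wall, these are the two roots of the quadratic equation for $x$, and they are distinct modulo the maximal ideal. If $j$ is a wall, only one of $j\pm1$ lies in $I$, and either root generates $R$ as a free $R_j$-algebra of rank two. This proves (2).

Iterating (2), $R_a\otimes_ZB^m$ is the sum, over walks $a=j_0,\dots,j_m$ in $I$, of the bimodules
$$R\otimes_{R_{j_1}}\cdots\otimes_{R_{j_{m-1}}}R. \tag{3}$$
As an $R^r$-bimodule, $R\cong R^r\oplus R^r$. So (3) is a sum of copies of $X_w$, where $w$ lists the walls visited, with consecutive repetitions deleted. The billiard path is the shortest walk with a given word and endpoints. Hence the words occurring for the endpoint $b$ are exactly those of $\Omega$.

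Different endpoints give different right eigenvalues of $z$. Indeed, suppose $q^b=q^{\pm b'}$ with $b\neq b'$ in $I$. Then $b+b'=\ell$ and $q^\ell=1$, so $\ell$ is odd. This is impossible, since all endpoints have the parity of $a+n$. Thus the completed algebra is Morita equivalent to the product of the algebras $\Lambda$.

It remains to match labels. The functor $L(t,\alpha)$ vanishes on $B^m$ for $m<t$. On $B^t$ it is one-dimensional, with $z=y+y^{-1}$ and $x_i=q^{1/2}yq^{i-1}$. These eigenvalues select the summand (3) belonging to its billiard path. So $L(t,\alpha)$ belongs to the stated factor $\Lambda$.

In the generic case, replace $\kappa Y$ by $yY$, and $I$ by $\mathbb Z$ with no walls. Every summand is then $R$, with right action through some $z_j$. Summands with different $j$ have no nonzero maps between them, and each has endomorphism ring $R$. Since $R/(\pi)\cong K[[h]]$, this proves Theorem A. ∎

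Call an alternating word in $s,\bar s$ *admissible* if it begins with the label of $a$ when $a$ is a wall, and ends with the label of $b$ when $b$ is a wall. Comparing lengths of billiard paths gives two facts.

* The set $\Omega$ contains every admissible word shorter than one of its members.
* The simple module with word $w$ is nonzero on $X_w$, and zero on $X_v$ for $|v|<|w|$.

## 4. Temperley–Lieb categories at parameter 1

Let $\mathcal T$ be the Temperley–Lieb category over $K$ with loop value $-2$. Let $\mathcal T_N$ be its full subcategory on the objects $m\le N$ with $m\equiv N \pmod 2$. We identify a category having finitely many objects with its algebra of morphisms.

### The dotted category

Take $A=1+\pi$ in Section 2. Let $\mathcal D(m,m')$ be $\operatorname{Hom}(B^m,B^{m'})/(\pi)$, completed at $z=2$. In $\mathcal D$ the two actions of $z$ agree, and $\sigma_i^2=1$. Put $\xi_i=x_i-1$. Then
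$$z-2=\xi_i^2x_i^{-1},\qquad \mathrm{cap}\circ\xi_1\circ\mathrm{cup}=2-z. \tag{4}$$

Formula (2) did not use $\delta\ne0$. For $q=1$ it identifies $M_w$ with the completion of $B^{|w|-1}$. Hence, for words with the same first letter and the same last letter,
$$\operatorname{Hom}(M_w,M_{w'})/(\pi)=\mathcal D(|w|-1,|w'|-1). \tag{5}$$
Here $x_i$ is multiplication by $Y^{\pm1}$ in the $i$th factor.

**Lemma 4.1.** *There is a functor $\varepsilon:\mathcal D\to\mathcal T$ that fixes Temperley–Lieb diagrams and commutes with adding strands. Its kernel is spanned by multiples of $z-2$ and by morphisms $\xi_if$ and $f\xi_i$.*

*Proof.* Modulo $(\pi,z-2)$, the ring $B^m$ becomes the graded ring $K[\xi_1,\dots,\xi_m]/(\xi_i^2)$. On these rings a diagram $m\to m'$ acts homogeneously, with degree $(m'-m)/2$. The action of $\mathcal T$ is faithful, by the leading monomials found in Lemma 2.2.

By that lemma, every morphism $m\to m'$ has components only in degrees at least $(m'-m)/2$, and the component of that degree lies in $\mathcal T$. Define $\varepsilon$ to be this component. The remaining claims follow from the spanning set $f\circ D\circ g$. ∎

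### Known results on two-row partitions

The algebra $\mathcal T_N$ is quasi-hereditary. Let $S_d$ be its standard module with $d-1$ through-strings, and $L_d$ the top of $S_d$. The smallest object on which $L_d$ is nonzero is $d-1$, and there it has dimension one.

Put $k=(N+1-d)/2$. The symmetric group $\mathfrak S_N$ acts through $\sigma_i=1+E_i$. Then $S_d(N)$ is the Specht module $S^{(k+d-1,k)}$, and $L_d(N)=D^{(k+d-1,k)}$. The only exception is $p=2$, $d=1$, when $L_1$ is supported on the object $0$.

For a $\mathcal T_N$-module $L$, define the $\mathcal T_{N-1}$-module $\operatorname{Res}L=L(1+{-})$. It is generated and cogenerated by its value at $N-1$, because caps and cups between positive objects split. So homomorphisms between such restrictions, and their tops and socles, can be computed over $\mathfrak S_{N-1}$.

We use the following results.

**(R1) Modular branching** [Kl, Theorem 11.2.7]. If $k=0$, then $\operatorname{Res}L_d=L_{d-1}$. Suppose $k>0$.

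* If $p\nmid d$, then $\operatorname{Res}L_d=L_{d-1}\oplus L_{d+1}$. Here $L_0=0$, and the second summand is omitted when $p\mid d+1$.
* If $p\mid d$, then $\operatorname{Res}L_d$ has simple top and socle $L_{d+1}$, and a two-dimensional endomorphism ring.

**(R2) Composition factors for $p=2$** [Sh]. If $d\equiv2 \pmod 4$, every composition factor of $\operatorname{Res}L_d$ is $L_{d-1}$ or $L_{d+1}$. If $4\mid d$ and $k\ge2$, then $L_{d+1}$ and $L_{d+3}$ each occur twice.

**(R3) Submodules of Specht modules** [KS]; see also [Ka, MSS]. Let $p>0$ and $(p,d)\ne(2,1)$. Consider sets
$$J=[i_1,j_1)\cup\dots\cup[i_e,j_e),\qquad i_1<j_1<i_2<\dots<j_e,$$
with all $d_{i_c}\ne0$ and all $d_{j_c}\ne p-1$. Put
$$g(J)=\sum_{i\in J}(p-1-d_i)p^i+\sum_cp^{i_c}.$$
Then $S_d$ is multiplicity-free, with composition factors $L_{d+2g(J)}$ for $g(J)\le k$. The factor indexed by $J'$ occurs in the submodule whose top is indexed by $J$ exactly when $J'\supseteq J$.

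**Lemma 4.2.** *For $d\le d'$, the group $\operatorname{Ext}^1_{\mathcal T_N}(L_d,L_{d'})$ is $K$ under the numerical condition of Theorem B(2), and zero otherwise.*

*Proof.* For $p=0$ the algebra is semisimple. Let $p>0$. By quasi-heredity the group is $\operatorname{Hom}(\operatorname{rad}S_d,L_{d'})$. So we need the minimal nonempty $J$ with $g(J)\le k$.

Deleting an interval decreases $g$. So does cutting an interval short at an interior digit different from $p-1$. Hence a minimal $J$ is a single interval $[i,j)$ with $d_{i+1}=\dots=d_{j-1}=p-1$, and then $g(J)=(p-d_i)p^i$.

Its proper nonempty subsets of the allowed form are the $[c,j)$ with $i<c<j$, and these have $g=p^c$. So $J$ is minimal exactly when $j=i+1$ or $k<p^{i+1}$.

If $(p,d)=(2,1)$, the radical of $S_1=\mathcal T(0,-)$ is generated by the cup. So its top is $L_3$, in agreement with the formula. ∎

## 5. Proof of Theorem B

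Let $\mathcal X$ be the category of all admissible words, with
$$\mathcal X(w,w')=\operatorname{Hom}(X_w,X_{w'})/(\pi).$$
Then $\Lambda$ is its full subcategory on $\Omega$. We write $m=|w|-1$ and $m'=|w'|-1$.

The *colour* of a nonempty word is the pair formed by its first and last letters. The empty word has a colour of its own. Each colour has a parity, namely the parity of the lengths of its words.

By (5), the morphisms within the colour $(r,r')$ are
$$R_a\otimes_{R^r}\mathcal D(m,m')\otimes_{R^{r'}}R_b.$$
Extend $\varepsilon$ to these spaces by killing the maximal ideals of $R_a$ and $R_b$. Let $\mathcal N$ be its kernel. For the empty word, let $\mathcal N$ be the maximal ideal of $R/(\pi)$.

### 5.1. Changing colour

The functor $R\otimes_{R^r}-$ is both left and right adjoint to restriction. The relevant counit and unit are
$$\mu(f\otimes g)=fg,\qquad \eta(1)=Y\otimes1-1\otimes r(Y).$$
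They satisfy
$$\mu\eta=Y-r(Y),\qquad \eta\mu=Y\otimes1-1\otimes r(Y). \tag{6}$$

**Lemma 5.1.**

(a) *Suppose $a$ is not a wall, $w$ begins with $r$, and $rv$ is alternating. Every map $X_w\to X_v$ factors through $\mu:X_{rv}\to X_v$. Every map $X_v\to X_w$ factors through $\eta:X_v\to X_{rv}$. The same holds at the right-hand end.*

(b) *Let $c'$ be a nonempty colour. A map between two different colours, both of parity opposite to $c'$, factors through the colour $c'$.*

(c) *A composite that leaves a colour and returns to it lies in $\mathcal N$.*

(d) *A composite between colours of opposite parity that passes through a third colour lies in $\mathcal N\mathcal X+\mathcal X\mathcal N$.*

*Proof.* Part (a) restates the adjunctions.

(b) This situation occurs only in regular blocks. Call the two words $w$ and $v$, with $w$ of colour $(r,r')$. Then (a) applies at both ends. The words $rv$ and $vr'$ have the two nonempty colours of the opposite parity.

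(c) By (b), we may assume that the intermediate colour has the opposite parity. If the original colour is nonempty, (a) writes the composite as $f'(\eta\mu)f$, with $f,f'$ inside that colour. By (6), $\eta\mu\in\mathcal N$. For the empty colour, the composite is $\mu f\eta$ with $f\in\operatorname{End}(X_r)=R\otimes_{R^r}R$. This is a multiple of $Y-r(Y)$.

(d) By symmetry, let the composite be $c\to c''\to c'$, with $c$ and $c''$ of the same parity. If $c'$ is nonempty, factor the first map through $c'$ and apply (c). If $c'$ is empty, factor the first map through a nonempty even word. The remaining map from that word to $\emptyset$ factors through $c$ by (b), so (c) applies again. ∎

For a nonempty colour $c$ occurring in $\Omega$, let $N_c+1$ be the greatest length of a word of that colour in $\Omega$. By (c), there is a surjective algebra homomorphism
$$\Lambda\to\prod_c\mathcal T_{N_c},$$
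with a factor $K$ for the empty colour. Both sides have $|\Omega|$ simple modules.

By the facts at the end of Section 3, the simple module with nonempty word $w$ is $L_{|w|}$ on the colour of $w$, and zero on the other colours. Adding two letters lengthens a billiard path by $2\ell$. So the integer $k$ of Section 4 agrees with that of Theorem B.

### 5.2. Different colours

Let $L,L'$ have different colours, with idempotents $e,e'\in\Lambda$. These idempotents split any extension canonically as a vector space. Hence $\operatorname{Ext}^1(L,L')$ is the space of bimodule maps
$$\varphi:e'\Lambda e\to\operatorname{Hom}_K(L,L')$$
that vanish on composites through any third colour of $\Omega$. In this subsection we do not assume $|w|\le|w'|$ unless stated.

**Equal parity.** We show that $\varphi=0$. Since $L$ and $L'$ are simple, it suffices to show this on $\mathcal X(w,w')$. By symmetry assume $|w|\ge|w'|$, and let $w$ have colour $(r,r')$.

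If $|w|>|w'|$, every map factors through $rw'\in\Omega$, so $\varphi=0$.

If $|w|=|w'|$, adjunction gives
$$\mathcal X(w,w')=\operatorname{Hom}(M_w,M_{rw'r'})/(\pi)=\mathcal D(m,m+2).$$
By Lemma 4.1, $\varphi$ factors through $\mathcal T(m,m+2)$. Each diagram there has a cup joining two adjacent top points.

If neither point is at an end, the map factors through a shorter word of the colour of $w'$, on which $L'$ vanishes.

Suppose the cup is at the left end. Let $v$ be $w$ with its last letter deleted, so that $X_v=R\otimes_{R^r}M_w$. The cup is killed by $Y\otimes1-1\otimes Y$, so inserting it defines an $R$-bimodule map $X_v\to X_{w'}$. Our map factors through this one, and $v\in\Omega$ has a third colour. A cup at the right end is treated in the same way. Hence $\varphi=0$.

**Opposite parity.** First suppose both words are nonempty. By left–right symmetry, we may assume that their first letters differ and their last letters agree. Adjunction gives
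$$\mathcal X(w,w')=\mathcal D(m,1+m')\otimes_{R^{r'}}R_b,$$
where left multiplication by $Y$ is $x_1^{\pm1}$ on the extra strand.

By Lemma 4.1, the quotient by $\mathcal N\mathcal X+\mathcal X\mathcal N$ is $\mathcal T(m,1+m')$. By Lemma 5.1(d), the condition on third colours holds automatically.

The two numbers $N_c$ differ by one. By symmetry of Ext, we may assume that $L$ has the larger one, $N$. Then
$$\operatorname{Ext}^1(L,L')=\operatorname{Hom}_{\mathcal T_{N-1}}(\operatorname{Res}L,L').$$
By (R1), this has dimension at most one, and it vanishes unless the lengths differ by one.

Let the lengths be $d$ and $d+1$. By (R1), the group is nonzero exactly when $p\nmid d+1$, or the longer word has length $N+1$. The latter condition says that the shorter word is the longest of its colour, that is, $k=0$.

Finally suppose $w=\emptyset$. Adjunction gives $\mathcal X(\emptyset,w')\cong R\otimes_{R^r}\mathcal D(0,m')$, with quotient $\mathcal T(0,m')$. So $\operatorname{Ext}^1(L,L')=L'(0)$. This is $K$ if $|w'|=1$, and zero otherwise.

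Thus different colours contribute exactly case (1).

### 5.3. The same colour

Now let $L$ and $L'$ have the same colour, with idempotent $e$. Their extensions are modules over $e\Lambda e/e\Lambda(1-e)\Lambda e$. By Lemma 5.1(c), this algebra retracts onto its subalgebra $\mathcal T_N$. Decomposing derivations accordingly gives
$$\operatorname{Ext}^1_\Lambda(L,L')=\operatorname{Ext}^1_{\mathcal T_N}(L,L')\oplus\Xi. \tag{7}$$
Here $\Xi$ is the space of extension structures on $V=L\oplus L'$ in which $\mathcal T_N$ acts diagonally. For the empty colour, read $K$ for $\mathcal T_N$.

By Lemma 4.2, the first summand gives case (2). It remains to compute $\Xi$. Note that $\mathcal N^2V=0$.

**Blocks that are not doubly singular.** We may assume that $a$ is not a wall. Let $h$ be left multiplication by $Y-1$, which is central.

Deleting the first letter of a word and applying (6) gives $\xi_1=\pm h$ on $V$. By (1), every $\xi_i$ acts as $\pm h$. If $b$ is not a wall, deleting the last letter shows likewise that right multiplication by $Y-1$ is $\pm h$. Also $z-2=h^2Y^{-1}$ acts as zero.

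So an element of $\Xi$ is determined by $h\in\operatorname{Hom}_{\mathcal T_N}(L,L')$. Thus $\Xi=0$ for $L\ne L'$, and $\dim\Xi\le1$ for $L=L'$. There are three cases with $L=L'$.

*Suppose $p=2$.* Over $K[\theta]/(\theta^2)$, the substitution $u\mapsto(1+\theta)u$ respects the relations of $D_n$, because $(1+\theta)^2=1$. Twist $L\otimes K[\theta]/(\theta^2)$ by it. On the resulting self-extension, $F$ acts as $(1+\theta)(y+y^{-1})$. Since $a$ is not a wall, $y+y^{-1}\ne0$. So this extension does not split.

*Suppose $p\ne2$ and $w$ is not of maximal length.* Then $\Omega$ contains a word $rw$ or $wr$. The composite $\mu\eta$ through that word acts on $V(w)$ as $\pm2h$. It must act as zero, so $\Xi=0$.

*Suppose $w$ has maximal length.* Any composition factor of $\operatorname{rad}W(t,\alpha)$ has more than $t$ through-strings, so its word is a different word of the same length. By Section 5.2, it has no extension with $L$. Hence $W(t,\alpha)=L$. As in [EG], replacing the relation $\tau-\alpha=0$ by its square gives a nonsplit self-extension. For $t=0$, use $F-\alpha-\alpha^{-1}$ instead.

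This gives case (4).

**Doubly singular blocks.** Here $\Lambda$ is the full subcategory of $\mathcal D$ on the objects of $\mathcal T_N$. For $N\le1$ it is a power series ring in one variable, in agreement with case (5). Let $N\ge2$. We claim that
$$\Xi=\{\xi\in\operatorname{Hom}_{\mathcal T_{N-1}}(\operatorname{Res}L,\operatorname{Res}L'):\operatorname{tr}\xi=0\},\qquad \operatorname{tr}\xi=\mathrm{cap}\circ\xi\circ\mathrm{cup}. \tag{8}$$

Given $V$, the central element $z-2$ induces a homomorphism $L\to L'$. By (4), it vanishes on positive objects. So it is zero unless $L$ is supported on the object $0$, and in that case it is zero by the second formula in (4). Hence the action of $\xi_1$ has trace zero, and it determines $V$.

Conversely, let $\xi\neq0$ have trace zero, and put $x_1=1+\xi$ on $V(N)$. Then $x_1x_2=1+\xi+\sigma_1\xi\sigma_1$. Since $\sigma_1E_1=E_1\sigma_1=-E_1$,
$$(x_1x_2-1)E_1=E_1(x_1x_2-1)=-E_1\xi E_1=0 .$$
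By Lemma 2.1 and Proposition 2.3, $V(N)$ is a $\mathcal D(N,N)$-module.

If $p\ne2$ or $N$ is odd, every object is a retract of $N$, so this module extends to $\Lambda$. Otherwise $\xi\neq0$ forces $d,d'>1$. By Lemma 2.2, $V(N)$ is then killed by all maps factoring through $0$. Every positive object is still a retract of $N$, so we apply the same argument modulo those maps. This proves (8).

The trace is a homomorphism between the truncations of $L$ and $L'$ to $\mathcal T_{N-2}$. It therefore vanishes unless $L=L'$ and $k>0$, in which case it is a scalar.

*The case $L=L'$.* If $k=0$, then $\dim\Xi=1$ by (R1). Let $k>0$.

If $p\ne2$, then $\operatorname{tr}(1)=-2\ne0$. So $\dim\Xi=\dim\operatorname{End}(\operatorname{Res}L)-1$. By (R1), this is $1$ when $d>1$ and $p\nmid d+1$, and $0$ otherwise.

If $p=2$ and $d$ is odd, then $\operatorname{Res}L=L_{d-1}$ and $\operatorname{tr}(1)=0$. So $\dim\Xi=1$ for $d>1$, and $\Xi=0$ for $d=1$.

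If $p=2$ and $d$ is even, then $N$ is odd and the endomorphism ring has dimension two. The Jucys–Murphy element $\xi=\sum_{j\ge2}(1\,j)$ satisfies $E_1\xi E_1=(4-N)E_1$. So the trace is nonzero and $\dim\Xi=1$.

This gives case (5).

*The case $d<d'$.* The top of $\operatorname{Res}L_d$ involves only $L_{d\pm1}$. The composition factors of $\operatorname{Res}L_{d'}$ have index at least $d'-1$, and $L_{d'-1}$ occurs once. So $\Xi\ne0$ forces $d'=d+2$ and $p\nmid d+1$, and then $\dim\Xi\le1$. Assume these conditions.

If $p\nmid d+2$ or $k=1$, then $L_{d+1}$ is a summand of $\operatorname{Res}L_{d+2}$, so $\Xi\neq0$.

Otherwise $\operatorname{Res}L_{d+2}$ has socle $L_{d+3}$. If $p$ is odd, or if $p=2$ and $d\equiv2\pmod4$, this is not a composition factor of $\operatorname{Res}L_d$, by (R1) and (R2). So $\Xi=0$.

There remains the case $p=2$, $4\mid d$, $k\ge2$. Use the classical branching sequence
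$$0\to S_{d-1}\to\operatorname{Res}S_d\to S_{d+1}\to0.$$
Let $U'$ be $\operatorname{Res}L_d$ modulo the image of $S_{d-1}$. It is a quotient of $S_{d+1}$. Since $S_{d-1}$ is multiplicity-free, (R2) shows that $L_{d+1}$ and $L_{d+3}$ both occur in $U'$.

The same sequence for $d+2$ gives a map $S_{d+1}\to\operatorname{Res}L_{d+2}$. Its image $U$ is nonzero, since it contains the factor $L_{d+1}$. By (R2), $U$ has no factors other than $L_{d+1}$ and $L_{d+3}$. As $S_{d+1}$ is multiplicity-free, $U$ is a quotient of $U'$. Hence $\Xi\ne0$.

Together these conditions are exactly case (3).

Finally, the two summands of (7) are never both nonzero. The first vanishes for $d=d'$, and for $d'=d+2$ it requires $p\mid d+1$. This proves Theorem B. ∎

## 6. Proof of Theorem C

Throughout this section, $p=0$.

### 6.1. Singular blocks

Write $W_w$ for the standard module with word $w$, $L_w$ for its top, and $w^+$ for the successor of $w$ in $\Omega$. In our labels, [GL, Theorems 3.4 and 5.1] give two facts: the composition factors of $W_w$ are the $L_v$ with $v\ge w$, each occurring once, and there is a nonzero map $W_{w^+}\to W_w$.

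By Theorem B, $\operatorname{rad}W_w$ has top $L_{w^+}$. Comparing composition lengths gives an exact sequence
$$0\to W_{w^+}\to W_w\to L_w\to0, \tag{9}$$
where $W_{w^+}=0$ if $w$ is maximal.

We next show that $\operatorname{Ext}^*(W_v,W_{v'}^*)$ has Poincaré polynomial $1+T$ if $v=v'$, and vanishes otherwise. Each $I_t/I_{t-2}$ is an idempotent ideal of $D_n/I_{t-2}$ that is projective as a left module. So Ext groups between modules over $D_n/I_{t-2}$ can be computed in that quotient.

By duality, assume that $W_v=W(t,\alpha)$ has no more through-strings than $W_{v'}$. Over $D_n/I_{t-2}$, it is resolved by two copies of $(D_n/I_{t-2})e_t$. The differential is $\tau-\alpha$, or $F-\alpha-\alpha^{-1}$ if $t=0$. The space $e_tW_{v'}^*$ is one-dimensional if the numbers of through-strings agree, and zero otherwise. The assertion follows.

Now resolve $L$ by (9) and $L'$ by the dual of (9). For distinct words we obtain $T+T^2$ if they are neighbours, and $0$ otherwise. For $w=w'$ maximal we obtain $1+T$.

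For $w=w'$ not maximal, the spectral sequence has one class in each of the degrees $0,1,2,3$. The only possible differential goes from degree $1$ to degree $2$. It vanishes exactly when $\operatorname{Ext}^1(L,L)\ne0$, and Theorem B decides when that happens. This proves part (1).

### 6.2. Regular blocks

Now put $h=\log Y$ and $\varpi=\log(1+\pi)$. Then $R$ is the completion of $K[h,\varpi]$. The span of $h$ and $\varpi$ is a faithful realization of the infinite dihedral group, with roots $\alpha_s=2h$ and $\alpha_{\bar s}=-2h-4\varpi$. The $X_w$ are its completed Bott–Samelson bimodules.

We use the following standard facts [El, EW]. By [Ab], they hold for actual bimodules in this realization.

* The indecomposable bimodule $\mathcal B_w$ is the image of a Jones–Wenzl projector on the Bott–Samelson bimodule. If $rw$ is alternating, the complement of $\mathcal B_{rw}$ in $\mathcal B_r\otimes\mathcal B_w$ involves only words shorter than $w$.
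* Modulo maps factoring through words smaller than $v$, the space $\operatorname{Hom}(\mathcal B_w,\mathcal B_v)$ is zero unless $v\le w$. In that case it is free of rank one, generated in degree $|w|-|v|$. Composites of these generators with their duals form a cellular basis.
* The duality fixes the Jones–Wenzl projectors. It exchanges multiplication $\mathcal B_r\to\mathcal B_\emptyset$ with a map whose composite with multiplication is $\alpha_r$.

Thus $\Lambda$ is Morita equivalent to the completion of
$$\Gamma=\operatorname{End}\Big(\bigoplus_{w\in\Omega}\mathcal B_w\Big)\Big/(\varpi),$$
which is free over $K[h]$. Put $\bar\Gamma=\Gamma/(h)$. We first compute Ext over $\bar\Gamma$, and then lift to $\Gamma$.

**Generators and one relation.** For $|v'|=|v|+1$, let $\rho:\mathcal B_{v'}\to\mathcal B_v$ be multiplication at the added letter, and let $\iota$ be its dual. Each $\rho$ preserves $1\otimes\dots\otimes1$. By degrees, a composite of maps $\rho$ therefore depends only on its endpoints, and is one of the generators above. The same holds for $\iota$.

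Modulo maps through shorter words, $\rho\iota$ is $\alpha_r$ if $v'=rv$, and is $v(\alpha_r)$ if $v'=vr$. Modulo $\varpi$, each reflection acts by $-1$. Put $\operatorname{sg}(v)=-1$ if $v$ begins with $\bar s$, and $\operatorname{sg}(v)=1$ otherwise. In both cases we obtain a relation in $\Gamma$:
$$(v\to v'\to v)-\sum_{|v''|=|v|-1}\lambda_{v''}\,(v\to v''\to v)=2\operatorname{sg}(v')\,h\cdot1_v, \tag{10}$$
for some scalars $\lambda_{v''}$.

**Ext over $\bar\Gamma$.** The algebra $\bar\Gamma$ is quasi-hereditary. Its standard module $\Delta_v$ has one basis vector for each word $\ge v$. The maps $\iota$ send basis vectors to basis vectors, and the maps $\rho$ act as zero for degree reasons. So there are compatible inclusions $\Delta_{v'}\subset\Delta_v$ for $v'\geq v$.

We form BGG resolutions, as in [Mi] for the blob algebra. Let $C(w)=\bigoplus_{v\ge w}\Delta_v$, with $\Delta_v$ in homological degree $|v|$. The component $\Delta_{v'}\to\Delta_v$ of the differential is $\operatorname{sg}(v)$ times the inclusion. This is a complex, because the two words of each positive length have opposite signs.

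At a vertex greater than $w$, its terms have dimensions $1,2,\dots,2,1$, and all its differentials are nonzero. So it is exact there, and $C(w)\simeq L_w[|w|]$.

The group $\operatorname{Ext}^i_{\bar\Gamma}(\Delta_v,\Delta_{v'}^*)$ is $K$ for $i=0$ and $v=v'$, and is zero otherwise. So the Hom complex from $C(w)$ to $C(w')^*$ computes $\mathcal E=\operatorname{Ext}^*_{\bar\Gamma}(L_w,L_{w'})$, up to shift. This complex is concentrated in one parity. Hence $\mathcal E$ has a basis
$$\gamma_v:\ C(w)\to C(v)\to C(v)^*\to C(w')^*\qquad(v\in\Omega,\ v\ge w,\ v\ge w'),$$
with $\deg\gamma_v=2|v|-d-d'$. The outer maps are the projection and a dual projection. The middle map is the canonical map $\Delta_v\to\Delta_v^*$.

**Lifting to $\Gamma$.** Since $h$ is a central non-zero-divisor, there is a change-of-rings exact sequence
$$\mathcal E^{i-2}\xrightarrow{\ \chi\ }\mathcal E^i\to\operatorname{Ext}^i_\Gamma(L_w,L_{w'})\to\mathcal E^{i-1}\xrightarrow{\ \chi\ }\mathcal E^{i+1}. \tag{11}$$
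Here $\chi$ is the Hochschild class of the extension $\Gamma/(h^2)\to\bar\Gamma$. In particular, it commutes with Yoneda products.

View $\operatorname{Ext}^2_{\bar\Gamma}(L_v,L_v)$ as the dual of the space of minimal quiver relations at $v$. Up to signs depending only on lengths, its elements act on relations as follows.

* The basis element $\gamma_{v'}$ is the product of the two classes dual to $\iota$ and $\rho$. It reads off the coefficient of the path $v\to v'\to v$.
* The class $\chi$ reads off the coefficient of $h$ in the value of the relation in $\Gamma$.

By (10), the class $\chi$ at $L_v$ is therefore $\pm2\sum_{v'}\operatorname{sg}(v')\gamma_{v'}$. Each $\gamma_v\in\mathcal E$ factors through $L_v$, and the projections between the complexes $C(\cdot)$ compose. So in $\mathcal E$ we have
$$\chi\gamma_v=\pm2\sum_{v'\in\Omega,\ |v'|=|v|+1}\operatorname{sg}(v')\,\gamma_{v'} .$$

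Up to sign, the right side depends only on $|v|$. Hence $\chi$ has rank exactly one from length $j$ to length $j+1$ whenever $\nu_j\nu_{j+1}\ne0$. Substituting in (11) proves part (2).

### 6.3. Global dimension

Since $D_n$ is finite over the central subring $K[F]$, its global dimension is the largest degree of a nonzero Ext group between simple modules.

Generic blocks contribute $1$, and singular blocks contribute at most $3$. If $\ell=1$, there are no regular blocks, and part (1) shows that $3$ is attained.

Let $\ell\ge3$. By part (2), a regular block whose longest word has length $j$ contributes exactly $2j+1$, attained at $w=w'=\emptyset$. For $\ell=\infty$, the largest possible $j$ is $1$.

For finite $\ell$, a billiard path with $j\ge1$ wall visits and no endpoint on a wall has length at least $2+(j-1)\ell$. Both this length and the next one occur, so the parity of $n$ imposes no further restriction. The largest possible $j$ is therefore $1+\lfloor(n-2)/\ell\rfloor$. This proves part (3). ∎

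## References

[Ab] N. Abe, *A bimodule description of the Hecke category*, Compos. Math. 157 (2021).

[BCH] C. Bowman, A. Cox, A. Hazi, *Path isomorphisms between quiver Hecke and diagrammatic Bott–Samelson endomorphism algebras*, Adv. Math. 429 (2023).

[CGM] A. Cox, J. Graham, P. Martin, *The blob algebra in positive characteristic*, J. Algebra 266 (2003).

[CK] S. Cautis, J. Kamnitzer, *Quantum K-theoretic geometric Satake: the $SL_n$ case*, Compos. Math. 154 (2018).

[EG] K. Erdmann, R. M. Green, *On representations of affine Temperley–Lieb algebras, II*, Pacific J. Math. 191 (1999).

[El] B. Elias, *The two-color Soergel calculus*, Compos. Math. 152 (2016).

[EW] B. Elias, G. Williamson, *Soergel calculus*, Represent. Theory 20 (2016).

[GL] J. J. Graham, G. I. Lehrer, *The representation theory of affine Temperley–Lieb algebras*, Enseign. Math. 44 (1998).

[Gr] R. M. Green, *On representations of affine Temperley–Lieb algebras*, CMS Conf. Proc. 24 (1998).

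[Ka] Z. A. Kapadia, *On the submodule structure of hook Specht modules in characteristic 2*, arXiv:2405.02039.

[Kl] A. Kleshchev, *Linear and Projective Representations of Symmetric Groups*, Cambridge University Press, 2005.

[KS] A. Kleshchev, J. Sheth, *On extensions of simple modules over symmetric and algebraic groups*, J. Algebra 221 (1999); corrigendum, J. Algebra 238 (2001).

[KX] S. Koenig, C. Xi, *Affine cellular algebras*, Adv. Math. 229 (2012).

[LP] N. Libedinsky, D. Plaza, *Blob algebra approach to modular representation theory*, Proc. Lond. Math. Soc. 121 (2020).

[Mi] D. Michailidis, *Bases and BGG resolutions of simple modules of Temperley–Lieb algebras of type B*, arXiv:1912.07399.

[MSS] S. Martin, C. Senécal, R. A. Spencer, *Cell modules for the Temperley–Lieb algebra in mixed characteristic*, arXiv:2601.17445.

[Sh] J. Sheth, *Branching rules for two row partitions and applications to the inductive systems for symmetric groups*, Comm. Algebra 27 (1999).

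[Vu] T. Vu, *Quantum Harish-Chandra bimodules at roots of unity and affine Hecke category*, arXiv:2606.26331.
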